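\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Sum rules of arbitrary order and shapes of spin multiplets in spin-$1/2$ quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of products of any number of matrix elements are evaluated for $N$ spin-$1/2$ bosons or fermions in states with given total spins. The two-body interaction may have any range and any dependence on spins and momenta. This extends the first- and second-order rules for zero-range interactions [V. A. Yurovsky, Phys. Rev. A \textbf{92}, 033618 (2015)]. The second-order rule is completed in closed form, including odd interactions and transitions that change a single orbital. For many singly occupied orbitals, none of which dominates, all moments are found with error bounds and give the whole level distribution of a multiplet with total spin $S$. For $S\ll N$ it is that of a spin-$S$ top with random coefficients. For $S\gg1$ its Fourier transform is given by two $N\times N$ determinants. A necessary and sufficient condition for a Gaussian shape follows. For the lowest orbitals of a harmonic trap, this condition fails at typical total spins.
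\end{abstract}

\maketitle

\section*{Introduction}

A gas of $N$ indistinguishable particles with two internal states can be described by states with a definite total spin $S$ and projection $M$. The spin $\frac12$ may be formal, so the particles may be bosons or fermions. The states that share $S$, $M$, and the occupied spatial orbitals form a multiplet, whose dimension generally grows exponentially with $N$. Yurovsky \cite{Y1,Y2} showed that sums of matrix elements over multiplets split into sums of orbital integrals and universal factors, which do not depend on the orbitals. For spin-dependent two-body interactions \cite{Y2} he treated single matrix elements and products of two, assuming zero-range forces and singly occupied orbitals. Products for transitions that change just one orbital were left open. These rules give the mean energy and width of a multiplet, and were later applied to relaxation rates \cite{Y3}. They do not determine how the levels are distributed.

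Related traces are the subject of spectral distribution theory \cite{French}. Hecht and Draayer \cite{Hecht} obtained second moments at fixed isospin, including isospin-breaking contributions, and higher moments of spin-free Hamiltonians have been studied in quantum chemistry \cite{Planelles}. The level density is usually represented by a Gaussian or its $q$-deformation (see \cite{Kota}). Gaussian limits have been proved for spins with independent random couplings in the whole Hilbert space \cite{KLW,ES}, and for a random chain of transpositions in one irreducible representation of the symmetric group \cite{Evans}. These limits do not apply to a trapped gas, whose couplings are fixed by the orbitals.

Quadratic forms with fixed coefficients have been studied in probability theory. Independent variables can be replaced by Gaussian ones if none of them dominates \cite{Rotar,MOO}, and the form itself becomes Gaussian when its eigenvalues are small \cite{deJong}. Commuting spins with a fixed sum can be treated with polynomials having centered coefficients (see \cite{FM}). For non-commuting spins in a product state, the quantum central limit theorem \cite{GvW} leads to oscillators, and Gu\c{t}\u{a} and Butucea \cite{GB} applied it to permutation-symmetric polynomials. These are the closest precedents of the limit laws derived below. They do not cover a fixed total spin, where a spin-dependent interaction has to be projected back on the multiplet each time it acts.

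Here this projection is eliminated exactly. Section \ref{SecForm} brings an arbitrary two-body interaction to a standard form. Section \ref{SecRules} derives the sum rule of arbitrary order, Eq.~\eqref{allorder}, its extension to multiply occupied orbitals, and the complete second-order rule, Eq.~\eqref{second}. Section \ref{SecShape} contains the main result, the estimates \eqref{topbound} and \eqref{oscbound}, which determine the multiplet shape. The longer calculations are given in the Appendices.

It is assumed that $N\ge4$. The notation $\lambda_{1,2}=N/2\pm S$, $p=2S/N$, and $N^{(b)}=N!/(N-b)!$ is used, and $\mathbf L$ denotes the three spin-$S$ matrices. The symbol $\|\cdot\|$ is the operator norm. For vectors and matrices of coefficients, $(w,w')$ is the sum of the products $ww'^*$ over all entries, and $\|w\|_2^2=(w,w)$. In estimates of order $k$, the constants $C_k$ and those implied by $O(\cdot)$ depend only on $k$.

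\section{The standard form of interactions\label{SecForm}}

Let $\hat V=\sum_{i<i'}\hat v(i,i')$, where $\hat v$ is any two-particle operator that commutes with the exchange of the particles. For a set $\{n\}$ of $N$ different orbitals, the states $\hat a^\dagger_{n_1\tau_1}\cdots\hat a^\dagger_{n_N\tau_N}|0\rangle$ with $\tau_j=\uparrow,\downarrow$ span a space of $N$ spins. The spin $\bs(j)$ belongs to the orbital $n_j$, and the total spin is $\mathbf S=\sum_j\bs(j)$. Let another set $\{n'\}$ be ordered so that the common orbitals keep their positions. The block of $\hat V$ between the two sets is
\begin{equation}
A=\sum_{j<l}\Big[\langle n'_jn'_l|\hat v|n_jn_l\rangle\pm\langle n'_jn'_l|\hat v|n_ln_j\rangle\mathcal P_{jl}\Big]\prod_{i\ne j,l}\delta_{n'_in_i}.
\label{block}
\end{equation}
The upper sign refers to bosons, $\mathcal P_{jl}$ exchanges two spins, and each orbital integral is a $4\times4$ matrix acting on the spins $j$ and $l$. Hence $A$ is a sum of at most 16 terms
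\begin{equation}
A_m=\sum_{j\ne l}V_{jl}\,\theta_m(j,l),
\label{term}
\end{equation}
where $\theta_m$ is a component of a fixed irreducible two-spin tensor of rank $q\le2$. The array of numbers $V_{jl}$ will be called a kernel. One-body fields can be written in the same form.

Let $|rSM\rangle$, $r=1,\dots,f_S$, be an orthonormal basis of spin eigenstates with the standard phases, and let
\[
\mathsf A_{r'r}=\langle r'S'M'|A|rSM\rangle .
\]
All sums below are traces of products of such matrices. They do not depend on the basis, and so coincide with the sums over Young tableaux in Ref.~\cite{Y2}.

Up to Hermitian conjugation, $\Delta=S-S'$ equals $0$, $1$, or $2$. Only the ranks $\Delta\le q\le S+S'$ contribute to $\mathsf A$, and the others are dropped. As in Ref.~\cite{Y2}, the Wigner-Eckart theorem \cite{Edmonds} reduces each term to the maximal projections $M=S$, $M'=S'$, multiplying it by a ratio of Clebsch-Gordan coefficients. For $\Delta=0$ and $M'=M$ the ratios are $1$, $M/S$, and $[3M^2-S(S+1)]/[S(2S-1)]$ for $q=0$, $1$, and $2$. With the ratios included in the kernels, $\mathsf A$ is the matrix between the maximal projections of
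\[
E_0+\sum_jh_js_\Delta(j)+\sum_q\sum_{j\ne l}J^{(q)}_{jl}t_q(j,l),\qquad J^{(q)}_{lj}=(-1)^qJ^{(q)}_{jl}.
\]
Here $s_\Delta$ is $s_z$, $s_-$, or $0$ for $\Delta=0$, $1$, or $2$, and the operators $t_q$ are listed in Table~\ref{Tab}.

\begin{table}
\caption{Two-spin operators $t_q$ and the coefficients $\gamma_q$ in Eq.~\eqref{standard}. A prime marks the second spin, and $\mathbf X=\sum_jx_j\bs(j)$ with $\sum_jx_j=0$.\label{Tab}}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Delta$ & $q$ & $t_q$ & $\sum_{j\ne l}x_jt_q(j,l)$ & $\gamma_q$\\
\hline
0 & 0 & $\bs\cdot\bs'$ & $\mathbf X\cdot\mathbf S$ & $2(S+1)$\\
0 & 1 & $(\bs\times\bs')_z$ & $(\mathbf X\times\mathbf S)_z-iX_z$ & $0$\\
0 & 2 & $s_zs'_z-\frac13\bs\cdot\bs'$ & $X_zS_z-\frac13\mathbf X\cdot\mathbf S$ & $\frac23(2S-1)$\\
1 & 1 & $s_-s'_z-s_zs'_-$ & $X_-S_z-S_-X_z$ & $2S$\\
1 & 2 & $s_-s'_z+s_zs'_-$ & $X_-S_z+S_-X_z-X_-$ & $2(S-1)$\\
2 & 2 & $s_-s'_-$ & $S_-X_-$ & $0$\\
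\hline
\end{tabular}
\end{table}

Each kernel is now split in the manner of Hoeffding \cite{Hoeffding}. For $j\ne l$,
\begin{equation}
J^{(q)}_{jl}=\bar J^{(q)}+x^{(q)}_j+(-1)^qx^{(q)}_l+w^{(q)}_{jl},\qquad
x^{(q)}_j=\frac{\sum_{l\ne j}\big(J^{(q)}_{jl}-\bar J^{(q)}\big)}{N-1-(-1)^q},
\label{split}
\end{equation}
where a bar denotes the mean, and $w^{(q)}_{jj}=0$. Both $x^{(q)}$ and $w^{(q)}$ are centered: their sums over any one index vanish.

The mean values multiply functions of $\mathbf S$. They contribute nothing for $\Delta>0$, where we set $\bar E=0$. For $\Delta=0$ they give
\[
\bar E=E_0+\bar hS+\bar J^{(0)}\big[S(S+1)-\tfrac34N\big]+\tfrac13\bar J^{(2)}S(2S-1).
\]
The terms with $x$ equal $2\sum_{j\ne l}x_jt_q(j,l)$. The substitution $\sum_{l\ne j}\bs(l)=\mathbf S-\bs(j)$ gives the fourth column of Table~\ref{Tab}. The operator $S_-$ annihilates a bra with the maximal projection. For $\Delta=0$ the matrix elements of $\mathbf X$ are proportional to those of $\mathbf L$, so $\mathbf X\cdot\mathbf S$ acts as $(S+1)X_z$ and $\mathbf X\times\mathbf S$ as $i\mathbf X$. This gives the last column.

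Thus, for any two-body interaction, $\mathsf A$ is the matrix between the maximal projections of the standard form
\begin{equation}
\bar E+\sum_ju_js_\Delta(j)+\sum_q\sum_{j,l}w^{(q)}_{jl}t_q(j,l),\qquad
u_j=h_j-\bar h+\sum_q\gamma_qx^{(q)}_j,
\label{standard}
\end{equation}
with centered $u$ and $w^{(q)}$. For $S=0$ the term with $u$ has a zero matrix, and we set $u=0$.

\section{Sum rules\label{SecRules}}

\subsection{Products of any number of matrix elements}

The isometries $\psi^S_r=\sum_M|rSM\rangle\langle M|$ embed a single spin $S$ in the many-body space and satisfy $\mathbf S\psi^S_r=\psi^S_r\mathbf L$. For a tensor operator of rank $q$, the Wigner-Eckart theorem reads
\[
A_m\psi^S_r=\sum_{S'',r''}\psi^{S''}_{r''}\,\tilde{\mathsf A}^{S''}_{r''r}\,\big(C^{S''}_m\big)^T,\qquad
\big(C^{S''}_m\big)_{MM''}=\langle SM\,qm|S''M''\rangle,
\]
where $\tilde{\mathsf A}^{S''}$ are reduced matrices. Orthogonality of the Clebsch-Gordan coefficients gives $\sum_m(C^{S''}_m)^TC^{S'}_m=\delta_{S'S''}$ for the allowed spins. Therefore the matrix $\mathsf A$ of the component $A_{m_0}$ obeys
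\begin{equation}
\sum_{r'}\psi^{S'}_{r'}\mathsf A_{r'r}=\sum_mA_m\psi^S_rR_m,\qquad
R_m=\langle SM\,qm_0|S'M'\rangle\,C^{S'}_m .
\label{lift}
\end{equation}
The right-hand side contains no projector on the total spin.

Consider a closed chain of multiplets, labeled $i=0,\dots,k$, whose coinciding ends have spin $S$. Let $\mathsf A_i$ lead from the multiplet $i$ to the multiplet $i-1$. Apply Eq.~\eqref{lift} to $\mathsf A_k,\dots,\mathsf A_1$ in turn, multiply by $(\psi^S_r)^\dagger$, and sum over $r$. The result is the matrix identity
\begin{equation}
\frac1{f_S}\Tr(\mathsf A_1\cdots\mathsf A_k)\,\openone=\sum_{m_1,\dots,m_k}\cE(A_{1,m_1}\cdots A_{k,m_k})\,R_{k,m_k}\cdots R_{1,m_1},
\qquad
\cE(B)=\frac1{f_S}\sum_r(\psi^S_r)^\dagger B\psi^S_r .
\label{chain}
\end{equation}
The average $\cE(B)$ is a $(2S+1)\times(2S+1)$ matrix with $\|\cE(B)\|\le\|B\|$. It is invariant under permutations of the spins in $B$, because permutations act unitarily on the index $r$.

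For $2\times2$ matrices $a_1,\dots,a_b$ acting on different spins, define
\[
F(a_1,\dots,a_b)=\cE\big(a_1(1)\cdots a_b(b)\big).
\]
The sum $\sum_ja(j)$ is linear in $\mathbf S$, so
\begin{equation}
\sum_ja(j)\,\psi^S_r=\psi^S_r\,NF(a),\qquad F(a)=\tfrac12\tr a+\frac1N\tr(a\boldsymbol\sigma)\cdot\mathbf L ,
\label{Fone}
\end{equation}
where $\boldsymbol\sigma$ are the Pauli matrices. For $G=1+\sum_iz_ia_i$ with small $z_i$ we have $\prod_jG(j)=\exp\sum_j\ln G(j)$. The coefficient of $z_1\cdots z_b$ in this product is the sum over all $N^{(b)}$ placements of $a_1,\dots,a_b$ on different spins. Hence
\begin{equation}
F(a_1,\dots,a_b)=\frac1{N^{(b)}}\,\frac{\partial^b}{\partial z_1\cdots\partial z_b}\exp\big[NF(\ln G)\big]\bigg|_{z=0}.
\label{Fgen}
\end{equation}

Let each operator in the chain have the form \eqref{term} with a kernel $V^{(i)}$; general blocks follow by linearity. Expand $\theta_{i,m}=\sum_{\alpha,\beta}\theta^{\alpha\beta}_{i,m}\,\sigma_\alpha\otimes\sigma_\beta$, where $\alpha,\beta=0,x,y,z$ and $\sigma_0=1$, and put $R^{\alpha\beta}_i=\sum_m\theta^{\alpha\beta}_{i,m}R_{i,m}$. The product in Eq.~\eqref{chain} contains $2k$ orbital indices $j_1,\dots,j_{2k}$. Their coincidences define a partition $\pi$ of $\{1,\dots,2k\}$ into $b\le N$ classes, and the average depends on the indices only through $\pi$. Collecting the terms with the same $\pi$ gives the sum rule of order $k$,
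\begin{subequations}\label{allorder}
\begin{align}
\Tr(\mathsf A_1\cdots\mathsf A_k)&=f_S\sum_\pi Y_\pi I_\pi,\qquad
I_\pi=\sum_{\{j\}\,\text{of type}\,\pi}\ \prod_{i=1}^kV^{(i)}_{j_{2i-1}j_{2i}},\\
Y_\pi&=\frac1{2S+1}\sum_{\alpha_1,\dots,\alpha_{2k}}\tr\Big[F\big(\sigma^{(1)},\dots,\sigma^{(b)}\big)R_k^{\alpha_{2k-1}\alpha_{2k}}\cdots R_1^{\alpha_1\alpha_2}\Big].
\end{align}
\end{subequations}
Here $\sigma^{(c)}$ is the product of the $\sigma_{\alpha_i}$ over the $c$th class, in the order of increasing $i$. The factors $Y_\pi$ are universal. By Eq.~\eqref{Fgen} they are rational functions of $N$, determined by the spins, their projections, and the tensors $\theta$. The number of partitions is bounded independently of $N$.

\subsection{Multiply occupied orbitals}

An orbital with $N_n$ particles carries the spin $s_n=N_n/2$ for bosons and $s_n=N_n(2-N_n)/2$ for fermions. Equations \eqref{lift} and \eqref{chain} use only rotational symmetry. They remain valid, with $f_S$ the multiplicity of $S$ in the initial configuration.

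Write each $A_i$ in second quantization and keep the terms that connect the prescribed configurations. Their product is a sum of products of $k$ orbital integrals and operators $\bigotimes_nB_n$. Each $B_n$ is a product of creation and annihilation operators of the orbital $n$, and it conserves $N_n$ because the chain is closed. Let $U(\Omega)=\bigotimes_nD^{s_n}(\Omega)$ be a spin rotation and $d\Omega$ the normalized invariant measure on $SU(2)$. Orthogonality of the Wigner matrices gives
\[
\sum_r|rSM'\rangle\langle rSM|=(2S+1)\int d\Omega\,D^S_{M'M}(\Omega)^*\,U(\Omega).
\]
Therefore Eq.~\eqref{Fgen} is replaced by
\begin{equation}
\cE\Big(\bigotimes_nB_n\Big)=\frac{2S+1}{f_S}\int d\Omega\,D^S(\Omega)^\dagger\prod_n\tr\big[D^{s_n}(\Omega)B_n\big].
\label{multi}
\end{equation}
At every order, the factors in the sum rule thus reduce to a single group integral of a polynomial. They depend on the orbitals only through the occupation numbers.

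For fermions a doubly occupied orbital is a singlet. A diagonal block then contains only one- and two-spin terms of the singly occupied orbitals. All results below for $\{n'\}=\{n\}$ therefore hold for arbitrary fermionic configurations, with $N$ the number of singly occupied orbitals. For bosons, single occupation is assumed from now on.

\subsection{Products of two matrix elements}

Let $\mathsf A$ and $\mathsf B$ connect the same two multiplets. The sum $\Tr(\mathsf A\mathsf B^\dagger)$ is a sesquilinear form in the coefficients of their standard forms \eqref{standard}, invariant under permutations of the spins. Constants, centered vectors, centered symmetric kernels, and centered antisymmetric kernels carry the inequivalent irreducible representations $[N]$, $[N-1,1]$, $[N-2,2]$, and $[N-2,1,1]$ of the symmetric group. Schur's lemma then gives
\begin{equation}
\frac1{f_{S'}}\sum_{r,r'}\mathsf A_{r'r}\mathsf B^*_{r'r}=\bar E_A\bar E_B^*+Y_u\,(u_A,u_B)+\sum_{q+q'\ \mathrm{even}}Y_{qq'}\,\big(w^{(q)}_A,w^{(q')}_B\big).
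\label{second}
\end{equation}

All factors except $Y_{11}$ are fixed by Ref.~\cite{Y2}. For zero-range bosons and $\{n'\}=\{n\}$, it gives the left-hand side of Eq.~\eqref{second} as
\begin{equation}
y_0\langle V\rangle^2+y_1\langle\Delta_1V\rangle^2+y_2\langle\Delta_2V\rangle^2 ,
\label{Yur}
\end{equation}
with explicit factors $y_i=Y_i^{(S,0)}[\hat V_a,\hat V_b]$. Here $\langle V\rangle$ is the mean of the symmetric kernel $V_{jl}$, $\langle\Delta_1V\rangle^2$ is the variance of its row means, and $\langle\Delta_2V\rangle^2$ is the variance of its entries. The derivation treats these entries as arbitrary numbers. By Eq.~\eqref{block}, the operators $\hat V$, $\hat V_0$, $\hat V_{-1}$, $\hat V^{(2)}_0$, $\hat V^{(2)}_{-1}$, and $\hat V^{(2)}_{-2}$ of Ref.~\cite{Y2} have the form \eqref{term} with $\theta$ equal to $\frac32+2t_0$, $2s_z$, $\sqrt2s_-$, $\sqrt6t_2$, $t_2$, and $t_2$, respectively. Inserting the kernels $x_j+x_l$ and $w_{jl}$ in Eq.~\eqref{Yur}, and writing $\Lambda=\lambda_2(\lambda_1+1)$, one finds
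\begin{subequations}\label{known}
\begin{align}
\Delta=0:\quad&Y_u=\frac{\Lambda S}{(S+1)N^{(2)}},\qquad Y_{00}=\frac{\Lambda[3(N-2)^2-4S(S+1)]}{2N^{(4)}},\\
&Y_{02}=Y_{20}=-\frac{2\Lambda S(2S-1)}{3N^{(4)}},\qquad Y_{22}=\frac{\Lambda S(2S-1)[3N(N-1)-8S(S+1)]}{9(S+1)(2S+3)N^{(4)}},\\
\Delta=1:\quad&Y_u=\frac{\lambda_2+1}{N-1},\qquad Y_{22}=\frac{4\lambda_1\lambda_2(\lambda_2+1)(S-1)}{N(N-2)(N-3)(S+1)},\\
\Delta=2:\quad&Y_{22}=\frac{2(\lambda_2+1)(\lambda_2+2)}{N(N-3)}.
\end{align}
\end{subequations}
Antisymmetric kernels arise, for example, from odd potentials, but not from the zero-range interactions of Ref.~\cite{Y2}. Their factors are calculated in Appendix~\ref{AppY},
\begin{equation}
Y_{11}=\frac{\Lambda S}{(S+1)(N-1)(N-2)}\quad(\Delta=0),\qquad
Y_{11}=\frac{4\lambda_1\lambda_2(\lambda_2+1)}{N^{(3)}}\quad(\Delta=1).
\label{Y11}
\end{equation}

\subsection{A single changed orbital}

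Equation \eqref{second} holds for any number of changed orbitals. In particular, it settles the case left open in Ref.~\cite{Y2}. Let only $n_1$ change, for bosons with zero-range interactions. The block has the same spin structure as for $\{n'\}=\{n\}$, but the only nonzero entries of the kernel are $V_{1l}=V_{l1}=\int\varphi^*_{n'_1}\varphi_{n_1}|\varphi_{n_l}|^2d\mathbf r$, where $\varphi_n$ are the orbitals. Let $\bar V_1$ be the mean of these $N-1$ numbers and $\tilde V_1^2$ the mean of $|V_{1l}-\bar V_1|^2$.

By Eq.~\eqref{second}, the rule \eqref{Yur} extends to complex kernels, with squares replaced by squared moduli. For the present kernel,
\[
\langle V\rangle=\frac{2\bar V_1}N,\qquad
\langle\Delta_1V\rangle^2=\frac{(N-2)^2|\bar V_1|^2}{N^2(N-1)}+\frac{\tilde V_1^2}{N(N-1)},\qquad
\langle\Delta_2V\rangle^2=\frac{2(N-2)|\bar V_1|^2}{N^2}+\frac{2\tilde V_1^2}N .
\]
Thus
\begin{equation}
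\frac1{f_{S'}}\sum_{r,r'}\mathsf A_{r'r}\mathsf B^*_{r'r}=
\frac{|\bar V_1|^2}{N^2}\Big[4y_0+\frac{(N-2)^2}{N-1}y_1+2(N-2)y_2\Big]+\frac{\tilde V_1^2}N\Big[\frac{y_1}{N-1}+2y_2\Big].
\label{single}
\end{equation}

\section{Multiplet shapes for weakly interacting gases\label{SecShape}}

\subsection{Moments of the level distribution}

Let $\hat V$ be Hermitian and let $\{n'\}=\{n\}$, $S'=S$, and $M'=M$. As in Ref.~\cite{Y2}, the multiplet levels $E_r$ are defined as the eigenvalues of $\mathsf A$. They are the first-order energies when the coupling to other multiplets can be neglected. The estimates below concern the matrix $\mathsf A$ and do not use that approximation.

The coefficients $u$ and $w^{(q)}$ are now real. Centered terms have zero trace, so the mean level is $\bar E$. Define
\begin{equation}
\mu_k=\frac1{f_S}\sum_r(E_r-\bar E)^k,\qquad
\Gamma_j^2=u_j^2+\sum_{q,l}\big(w^{(q)}_{jl}\big)^2,\qquad
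\Gamma^2=\sum_j\Gamma_j^2,\qquad
\epsilon=\max_j\frac{\Gamma_j}\Gamma .
\label{eps}
\end{equation}
The fully degenerate case $\Gamma=0$ is excluded. The parameter $\epsilon\ge N^{-1/2}$ is small when no single orbital dominates the splitting.

The centered part of the standard form is $T+T_z+T_{zz}$, where
\begin{gather*}
T=\sum_{j,l}w^{(0)}_{jl}\,\bs(j)\cdot\bs(l),\qquad
T_\alpha=\sum_ju_js_\alpha(j)+\sum_{j,l}w^{(1)}_{jl}\,[\bs(j)\times\bs(l)]_\alpha,\\
T_{\alpha\beta}=\sum_{j,l}w^{(2)}_{jl}\big[s_\alpha(j)s_\beta(l)-\tfrac13\delta_{\alpha\beta}\,\bs(j)\cdot\bs(l)\big],
\end{gather*}
and $\alpha,\beta=x,y,z$. Let the index $\rho$ run over all these components, and associate with them the matrices
\[
R=1,\qquad R_\alpha=\frac{L_\alpha}{S+1},\qquad R_{\alpha\beta}=\frac{L_\alpha L_\beta+L_\beta L_\alpha}{(S+1)(2S+3)},
\]
each of norm at most 1. The map $\sum_\rho T_\rho\psi^S_rR_\rho$ commutes with rotations, so it is a combination of the $\psi^S_{r'}$. Its coefficients follow from the operator equivalents \cite{Stevens,Edmonds}
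\[
(\psi^S_{r'})^\dagger T_\alpha\psi^S_r=\langle r'SS|T_z|rSS\rangle\frac{L_\alpha}S,\qquad
(\psi^S_{r'})^\dagger T_{\alpha\beta}\psi^S_r=\langle r'SS|T_{zz}|rSS\rangle\frac{3Q_{\alpha\beta}}{S(2S-1)},
\]
where $Q_{\alpha\beta}=\frac12(L_\alpha L_\beta+L_\beta L_\alpha)-\frac13S(S+1)\delta_{\alpha\beta}$. (The ranks for which a denominator vanishes have been dropped.) Since $\mathbf L^2=S(S+1)$ and $\sum_{\alpha,\beta}Q_{\alpha\beta}^2=\frac16S(S+1)(2S-1)(2S+3)$, the coefficients are exactly $(\mathsf A-\bar E)_{r'r}$. This is the Cartesian form of Eq.~\eqref{lift}, and Eq.~\eqref{chain} becomes
\begin{equation}
\mu_k\,\openone=\sum_{\rho_1,\dots,\rho_k}\cE(T_{\rho_1}\cdots T_{\rho_k})\,R_{\rho_k}\cdots R_{\rho_1}.
\label{moment}
\end{equation}

Each $T_\rho/\Gamma$ is a fixed combination of operators $B=\sum_jf_js_\alpha(j)$ or $B=\sum_{j,l}f_{jl}s_\alpha(j)s_\beta(l)$, where $f$ is $u/\Gamma$ or $w^{(q)}/\Gamma$. Appendix~\ref{AppPair} proves that only pair contractions matter in a product of such operators,
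\begin{equation}
\cE(B_1\cdots B_k)=\sum_{\text{pairings }\pi}\tilde I_\pi\prod_{\{i<i'\}\in\pi}\chi_{\alpha_i\alpha_{i'}}+O(\epsilon),\qquad
\chi_{\alpha\beta}=\frac{\delta_{\alpha\beta}}4+\frac{i}{2N}\sum_\gamma e_{\alpha\beta\gamma}L_\gamma-\frac{L_\alpha L_\beta}{N^2}.
\label{pair}
\end{equation}
The spin factors $s_{\alpha_i}$ are numbered from left to right, and $e_{\alpha\beta\gamma}$ is the Levi-Civita symbol. The number $\tilde I_\pi$ is the product of the $k$ coefficients $f$, summed freely over one orbital index for each pair. It obeys $|\tilde I_\pi|\le1$. The error is measured in the operator norm and is uniform in $S$.

\subsection{Small total spins}

The contraction in Eq.~\eqref{pair} is $\chi_{\alpha\beta}=\frac14\delta_{\alpha\beta}+O(S/N)$. Let $\boldsymbol\xi_j$ be classical vectors whose $3N$ components are independent Gaussian variables with mean $0$ and variance $\frac14$. Let $T_\rho(\xi)$ be obtained by the substitution $\bs(j)\to\boldsymbol\xi_j$. By Wick's theorem,
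\[
\cE(T_{\rho_1}\cdots T_{\rho_k})=\langle T_{\rho_1}(\xi)\cdots T_{\rho_k}(\xi)\rangle\,\openone+\Gamma^k\,O(\epsilon+S/N).
\]
Insert this in Eq.~\eqref{moment} and take the normalized trace. The leading term is the $k$th moment of $Z_{\rm top}$, defined as a uniformly chosen eigenvalue of the random $(2S+1)\times(2S+1)$ matrix
\begin{equation}
H_{\rm top}=T(\xi)+\frac1{S+1}\sum_\alpha T_\alpha(\xi)L_\alpha+\frac2{(S+1)(2S+3)}\sum_{\alpha,\beta}T_{\alpha\beta}(\xi)L_\alpha L_\beta .
\label{top}
\end{equation}
This matrix describes an asymmetric top in a field. Thus, for every interaction and all $k$, $N$, $S$, and $M$,
\begin{equation}
\big|\mu_k-\langle Z_{\rm top}^k\rangle\big|\le C_k\Gamma^k\Big(\epsilon+\frac SN\Big).
\label{topbound}
\end{equation}
For $S=0$ only $T(\xi)$ remains. It is a sum of independent $\chi^2$ variables with three degrees of freedom, weighted by the eigenvalues of $w^{(0)}/4$.

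\subsection{Large total spins}

For $S>0$, take instead the diagonal element of Eq.~\eqref{moment} at the projection $S$. After substitution of Eq.~\eqref{pair}, the leading term divided by $\Gamma^k$ is a polynomial in $L_z/S$ and $L_\pm/S$. Its degree and coefficients are bounded in terms of $k$, so only the projections $S-O(1)$ are visited. There $L_z/S=1+O(1/S)$, while the elements of $L_\pm/S$ are $O(S^{-1/2})$ and must occur in pairs. Hence $L_\alpha$ can be replaced by $S\delta_{\alpha z}$ with an error $O(1/S)$.

To the same accuracy, the matrices $R_\rho$ select the operator
\[
T+T_z+T_{zz}=\sum_ju_js_z(j)+\sum_{j,l}\big[w^\parallel_{jl}s_z(j)s_z(l)+w^\perp_{jl}s_-(j)s_+(l)\big],
\]
with the Hermitian $N\times N$ matrices
\[
w^\parallel=w^{(0)}+\tfrac23w^{(2)},\qquad w^\perp=w^{(0)}-\tfrac13w^{(2)}-iw^{(1)} .
\]
The nonzero contractions become
\[
\chi_{zz}=v\equiv\frac{1-p^2}4,\qquad \chi_{-+}=\frac{1-p}2,\qquad \chi_{+-}=\frac{1+p}2 .
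\]
They are reproduced by a substitution of the Holstein-Primakoff type \cite{HP,GB},
\[
s_z(j)\to\sqrt v\,\eta_j,\qquad s_+(j)\to\sqrt p\,\hat b_j,\qquad s_-(j)\to\sqrt p\,\hat b_j^\dagger .
\]
Here $\eta_j$ are independent standard Gaussian variables, and $\hat b_j$ are independent thermal oscillators with the mean occupation $\bar\nu=(1-p)/(2p)$. Wick's theorem holds exactly for these variables, so their moments equal the pairing sums.

All oscillators have the same occupation, and their state is unchanged by the unitary transformation that diagonalizes $w^\perp$. Let $\omega_i$ be the eigenvalues of $w^\perp$, and let $\nu_i=0,1,\dots$ be independent geometric variables with mean $\bar\nu$. The operator then has the distribution of
\begin{equation}
Z_{\rm osc}=\sqrt v\sum_ju_j\eta_j+v\sum_{j,l}w^\parallel_{jl}\eta_j\eta_l+p\sum_i\omega_i\nu_i .
\label{osc}
\end{equation}
Thus, for every interaction and all $k$, $N$, $S>0$, and $M$,
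\begin{equation}
\big|\mu_k-\langle Z_{\rm osc}^k\rangle\big|\le C_k\Gamma^k\Big(\epsilon+\frac1S\Big).
\label{oscbound}
\end{equation}
Gaussian integration and summation of the geometric series give
\begin{equation}
\big\langle e^{itZ_{\rm osc}}\big\rangle=
\frac{\exp\big[-\frac12vt^2\,u^T(1-2ivtw^\parallel)^{-1}u\big]}
{\det^{1/2}\big(1-2ivtw^\parallel\big)\,\det\big[1+\bar\nu\big(1-e^{iptw^\perp}\big)\big]} .
\label{char}
\end{equation}
The mean vanishes, since both matrices are traceless. The higher cumulants are
\begin{equation}
\kappa_k=\frac{k!}4(2v)^{k-1}u^T(w^\parallel)^{k-2}u+\frac{(k-1)!}2(2v)^k\tr(w^\parallel)^k+d_k\tr(w^\perp)^k .
\label{cum}
\end{equation}
Here $d_k$ are the cumulants of $p\nu_i$. They are polynomials in $p$, with $d_2=d_3=v$ and $d_4=v(1+2v)$.

\subsection{Limiting shapes and the condition for a Gaussian}

Take $Z=Z_{\rm top}$ for $S\le\sqrt N$ and $Z=Z_{\rm osc}$ otherwise. Since $\epsilon\ge N^{-1/2}$, Eqs.~\eqref{topbound} and \eqref{oscbound} together give
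\[
\big|\mu_k-\langle Z^k\rangle\big|\le2C_k\,\epsilon\,\Gamma^k
\]
for all spins and projections.

This also determines the distribution itself. The $k$th moment of either model contains at most $(2k-1)!!$ pairings for each choice of components, and $|\tilde I_\pi|\le1$. Hence $|\langle Z^k\rangle|\le(Ck\Gamma)^k$ with an absolute constant $C$. Consider any sequence of multiplets with $\epsilon\to0$. Every subsequence has a further subsequence along which all moments of $Z/\Gamma$ converge. The limits satisfy Carleman's condition and define a unique distribution. By the method of moments, the scaled levels and $Z/\Gamma$ both converge to it. Therefore
\begin{equation}
\frac1{f_S}\sum_r\Phi\Big(\frac{E_r-\bar E}\Gamma\Big)-\Big\langle\Phi\Big(\frac Z\Gamma\Big)\Big\rangle\to0
\label{weak}
\end{equation}
for every bounded continuous function $\Phi$. By the same argument, $Z_{\rm top}$ can be used whenever $S/N\to0$, and $Z_{\rm osc}$ whenever $S\to\infty$.

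The variances of the two models are
\begin{align*}
\langle Z_{\rm top}^2\rangle&=\frac38\|w^{(0)}\|_2^2+\frac{S\big(\|u\|_2^2+\|w^{(1)}\|_2^2\big)}{4(S+1)}+\frac{S(2S-1)\|w^{(2)}\|_2^2}{12(S+1)(2S+3)},\\
\langle Z_{\rm osc}^2\rangle&=v\|u\|_2^2+2v^2\|w^\parallel\|_2^2+v\|w^\perp\|_2^2 .
\end{align*}
They agree with the corresponding limits of the exact factors \eqref{known} and \eqref{Y11}, which were obtained independently. Both are comparable with $\Gamma^2$ as long as $p\le p_0<1$. In this range Eq.~\eqref{weak} resolves the multiplet on the scale of its own width.

Suppose now that $\epsilon\to0$, $S\to\infty$, and $p\le p_0<1$. If all $\|w^{(q)}\|/\Gamma$ tend to zero, then so does $\kappa_k/\Gamma^k$ for every $k\ge3$, by Eq.~\eqref{cum}, and the shape becomes Gaussian. Conversely, all scaled moments are bounded, so convergence to a Gaussian implies $\kappa_4/\Gamma^4\to0$. The three terms of $\kappa_4$ are non-negative, and
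\[
\kappa_4\ge48v^4\|w^\parallel\|^4+v\|w^\perp\|^4 .
\]
Each $w^{(q)}$ is a fixed combination of $w^\parallel$, $w^\perp$, and the transpose of $w^\perp$. Thus the level distribution, scaled to unit width, tends to a Gaussian if and only if
\begin{equation}
\max_q\|w^{(q)}\|/\Gamma\to0 .
\label{gauss}
\end{equation}
This is the counterpart, at fixed total spin, of the eigenvalue condition for classical quadratic forms \cite{deJong}.

\subsection{Zero-range interactions}

Consider the spin-conserving interaction of bosons studied in Ref.~\cite{Y2}, with the strengths $g=(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+g_{\uparrow\downarrow})/3$, $g_-=g_{\uparrow\uparrow}-g_{\downarrow\downarrow}$, and $g_+=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}$. Its block is
\[
\sum_{j\ne l}V_{jl}\big[\tfrac34g+g\,t_0(j,l)+g_-s_z(j)+g_+t_2(j,l)\big],\qquad V_{jl}=\int|\varphi_{n_j}\varphi_{n_l}|^2d\mathbf r .
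\]
Split $V_{jl}=\bar V+x_j+x_l+w_{jl}$ as in Eq.~\eqref{split}. For $S\ge1$ the standard form has $w^{(1)}=0$ and
\begin{equation}
\begin{gathered}
w^{(0)}=gw,\qquad w^{(2)}=g_+\frac{3M^2-S(S+1)}{S(2S-1)}\,w,\\
u=\Big[2g(S+1)+g_-\frac{(N-2)M}S+2g_+\frac{3M^2-S(S+1)}{3S}\Big]x .
\end{gathered}
\label{zr}
\end{equation}
A single diagonalization of the $N\times N$ matrix $w$ therefore supplies the model shapes for all $S$ and $M$.

As an example, let $g_\pm=0$, and let the particles occupy the $N$ lowest orbitals of a one-dimensional harmonic trap, one particle in each. The orbitals are held fixed, as is usual for weakly interacting trapped gases \cite{Rey}. Appendix~\ref{AppTrap} shows that $\epsilon\to0$ and that, in oscillator units,
\begin{equation}
\|x\|_2\to\|\phi\|_2>0,\qquad \frac{\|w\|_2}{\sqrt N}\to\|\mathcal K_c\|_2>0,\qquad \frac{\|w\|}{\sqrt N}\to\|\mathcal K_c\|>0,
\label{trap}
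\end{equation}
with an explicit function $\phi$ and integral operator $\mathcal K_c$. For $S\to\infty$ and $p\le p_0$, the condition \eqref{gauss} then holds if and only if $S/\sqrt N\to\infty$. The average of $S(S+1)$ over all $2^N$ states is $3N/4$, so such multiplets contain a vanishing fraction of the states.

For the typical spins, $S/\sqrt N\to s\in(0,\infty)$, we have $p\to0$ and $d_k\to(k-1)!\,2^{-k}$. The cumulants \eqref{cum} then give the non-Gaussian limit
\[
\frac{E_r-\bar E}{g\sqrt N}\ \longrightarrow\ \sum_i\Big[\frac{\zeta_i}4\big(\mathbf G_i^2-3\big)+s\,\phi_iG_{iz}\Big]
\]
in distribution. Here $\mathbf G_i$ are independent standard Gaussian three-dimensional vectors, $\zeta_i$ are the eigenvalues of $\mathcal K_c$, and $\phi_i$ are the components of $\phi$ in its eigenbasis.

The discreteness of the oscillator levels can also survive. Let $g_\pm=0$ and $V_{jl}=V+V'e_je_l$, where $e_j=\pm1$ marks two equal groups of orbitals. Then $x=0$, $\epsilon=N^{-1/2}$, and $\tr w^k\sim(NV')^k$ for $k\ge2$. For $2S/N\to p\in(0,1)$, the distribution of $(E_r-\bar E)/(gNV')$ tends to that of $v(\eta^2-1)+p(\nu-\bar\nu)$. The multiplet is then a series of equidistant peaks with geometrically decreasing weights.

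\section*{Conclusions}

Sums over multiplets separate into orbital sums and universal factors at every order and for every two-body interaction [Eq.~\eqref{allorder}]. For multiply occupied orbitals the factors are given by the group integral \eqref{multi}. The second-order rules of Ref.~\cite{Y2} are completed by the standard form \eqref{standard}, the two factors \eqref{Y11}, and the rule \eqref{single} for a single changed orbital.

The higher orders determine the multiplet shape. It is given by the random top \eqref{top} for $S\ll N$ and by the determinants \eqref{char} for $S\gg1$, and these ranges overlap. At large $S$ the mean and width suffice to describe the shape by a Gaussian only under the condition \eqref{gauss}.

The shapes have been established for small $\epsilon$ and, in the case of bosons, for singly occupied orbitals. The error bounds remain true for $2S/N\to1$, but need not resolve the width there. Rates have been proved for the moments, not for the distribution functions.

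\appendix

\section{Calculation of the factors \eqref{Y11}\label{AppY}}

Let $w$ be real, antisymmetric, and centered, with $\|w\|_2=1$. Consider the sum of $w_{jl}w_{j'l'}$ over the indices with a given pattern of coincidences. It equals $1$ for $(j',l')=(j,l)$ and $-1$ for $(j',l')=(l,j)$. Since a free summation over any index gives zero, it equals $-1$ if only $j=j'$ or only $l=l'$, it equals $1$ if only $j=l'$ or only $l=j'$, and it vanishes if all four indices differ. Therefore
\begin{multline}
\cE\Big(\sum_{j,l}w_{jl}a(j)b(l)\sum_{j',l'}w_{j'l'}c(j')d(l')\Big)=F(ac,bd)-F(ad,bc)\\
-F(ac,b,d)-F(a,c,bd)+F(ad,b,c)+F(a,d,bc).
\label{anti}
\end{multline}

Let $F_S$ denote the diagonal element of $F$ at the projection $S$. For diagonal arguments it is the uniform average over all placements of $\lambda_2$ down spins, by permutation invariance. With $n_\downarrow=s_-s_+$ and $n_\uparrow=s_+s_-$, this gives
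\[
F_S(n_\downarrow,n_\uparrow)=\frac{\lambda_1\lambda_2}{N^{(2)}},\qquad
\tfrac14F_S(n_\downarrow)-F_S(n_\downarrow,s_z,s_z)=\frac{\lambda_1\lambda_2(\lambda_2-1)}{N^{(3)}} .
\]
The equality $S_-S_+|rSS\rangle=0$ gives $F_S(s_-,s_+)=-\lambda_2/N^{(2)}$. The operator $s_-(1)s_+(2)$ acts only on antiparallel pairs, for which the other $N-2$ projections add up to $S$. Hence $F_S(s_-,s_+,s_z)=-\lambda_2S/N^{(3)}$.

For $\Delta=1$ the operator is $W=2\sum_{j,l}w_{jl}s_-(j)s_z(l)$. Equation \eqref{anti}, with $s_-s_z=\frac12s_-$ and $s_zs_+=\frac12s_+$, yields
\begin{equation}
\cE(WW^\dagger)_{SS}=4\Big[\frac{\lambda_1\lambda_2(\lambda_2-1)}{N^{(3)}}-\frac12F_S(s_-,s_+)+F_S(s_-,s_+,s_z)\Big]=\frac{4\Lambda(\lambda_2-1)}{N^{(3)}} .
\label{WW}
\end{equation}
The operator $W^\dagger$ is the raising component of a vector, so it takes $|rSS\rangle$ to states with spin and projection $S+1$. Thus Eq.~\eqref{WW} is the factor for the transition $S+1\to S$. Replacing $S$ by $S-1$ gives the second factor in Eq.~\eqref{Y11}.

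For $\Delta=0$ the operator is $W_z=-i\sum_{j,l}w_{jl}s_-(j)s_+(l)$, and Eq.~\eqref{anti} gives
\[
\cE(W_zW_z^\dagger)_{SS}=F_S(n_\downarrow,n_\uparrow)-F_S(s_-,s_+)=\Lambda/N^{(2)}.
\]
This includes the intermediate spins $S$ and $S+1$. Up to a phase, $W^\dagger=W_x+iW_y$ for the same vector $\mathbf W$, and $\langle SS\,10|S+1\,S\rangle^2=1/(S+1)$. The spin $S+1$ therefore contributes Eq.~\eqref{WW} divided by $2(S+1)$. Subtracting it leaves
\[
Y_{11}=\frac\Lambda{N^{(3)}}\Big[N-2-\frac{2(\lambda_2-1)}{S+1}\Big]=\frac{\Lambda NS}{(S+1)N^{(3)}},
\]
which is the first factor in Eq.~\eqref{Y11}.

\section{Derivation of the estimate \eqref{pair}\label{AppPair}}

Each coefficient array obeys $\|f\|_2\le1$, and fixing any one of its indices leaves an array of norm at most $\epsilon$. We may assume $N\ge2k$. Otherwise $\epsilon>(2k)^{-1/2}$, and all terms in Eq.~\eqref{pair} are $O(1)$.

Let $\pi$ be a partition of the spin factors of $B_1\cdots B_k$, of which there are at most $2k$. Let $F_\pi$ be the average $F$ whose arguments are the ordered products of the spin matrices in the classes of $\pi$. Write $\pi'\le\pi$ if $\pi'$ is a refinement of $\pi$, and define matrices $K_\pi$ recursively by $F_\pi=\sum_{\pi'\le\pi}K_{\pi'}$. Since $\|F_\pi\|\le1$, we have $K_\pi=O(1)$. With $I_\pi$ defined as in Eq.~\eqref{allorder},
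\begin{equation}
\cE(B_1\cdots B_k)=\sum_\pi I_\pi F_\pi=\sum_\pi\tilde I_\pi K_\pi,\qquad \tilde I_\pi=\sum_{\pi'\ge\pi}I_{\pi'} .
\label{mobius}
\end{equation}
In $\tilde I_\pi$ each class carries one index, which runs freely from $1$ to $N$.

If a class has a single element, then $\tilde I_\pi=0$ because the arrays are centered. If a class contains both indices of one array, then $\tilde I_\pi=0$ because $f_{jj}=0$. In all other cases each summation index occurs in at least two different arrays.

For such an index $j$, apply the Cauchy-Schwarz inequality to two of these arrays, and bound each remaining one by its norm over $j$. This gives
\[
\sum_j\prod_{f\ni j}|f_{j\cdot}|\le\prod_{f\ni j}\Big(\sum_j|f_{j\cdot}|^2\Big)^{1/2},
\]
where the dot stands for the other index, if there is one. The step removes $j$ and preserves the norm of every array. Repeating it gives $|\tilde I_\pi|\le1$.

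If a class has three or more elements, sum over its index last. The final sum contains at least three vectors of norm at most 1, whose entries do not exceed $\epsilon$. Hence $|\tilde I_\pi|\le\epsilon$. Up to $O(\epsilon)$, only pairings remain in Eq.~\eqref{mobius}.

To evaluate $K_\pi$ for a pairing, we compare sampling with and without replacement, as in Ref.~\cite{DF}. By Eq.~\eqref{Fone},
\[
F(a_1)\cdots F(a_b)=N^{-b}\sum_{j_1,\dots,j_b}\cE\big(a_1(j_1)\cdots a_b(j_b)\big).
\]
The terms with all indices different equal $F(a_1,\dots,a_b)$. The others form a fraction at most $b(b-1)/(2N)$. Thus, for $\|a_i\|\le1$ and any order of the factors,
\[
\|F(a_1,\dots,a_b)-F(a_1)\cdots F(a_b)\|\le b(b-1)/N .
\]
A refinement of a pairing splits some of its pairs, so $K_\pi=\sum_{\pi'\le\pi}(-1)^{|\pi'|-|\pi|}F_{\pi'}$, where $|\pi|$ is the number of classes. Consequently,
\[
K_\pi=\prod_{\{i<i'\}\in\pi}\big[F(s_{\alpha_i}s_{\alpha_{i'}})-F(s_{\alpha_i})F(s_{\alpha_{i'}})\big]+O(1/N).
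\]
The bracket equals $\chi_{\alpha_i\alpha_{i'}}$, because $s_\alpha s_\beta=\frac14\delta_{\alpha\beta}+\frac i2\sum_\gamma e_{\alpha\beta\gamma}s_\gamma$ and $F(s_\alpha)=L_\alpha/N$. Since $1/N\le\epsilon$, this proves Eq.~\eqref{pair}.

\section{Calculation of the limits \eqref{trap}\label{AppTrap}}

The Fourier transform of the oscillator density $|\varphi_n|^2$ is $e^{-k^2/4}L_n(k^2/2)$, where $L_n$ is a Laguerre polynomial. Use Parseval's identity, the expansion $L_n=\sum_{i\le n}c_{n-i}L_i^{(-1/2)}$ with $c_i=4^{-i}\binom{2i}i$, and the orthogonality of the $L_i^{(-1/2)}$, whose squared norms are $\sqrt\pi\,c_i$. For $n<m$ this gives
\[
V_{nm}=\frac1{\pi\sqrt2}\int_0^\infty\frac{e^{-z}}{\sqrt z}L_n(z)L_m(z)\,dz=\frac1{\sqrt{2\pi}}\sum_{i=0}^nc_ic_{n-i}c_{m-i}.
\]

Regard $\sqrt NV_{nm}$, with zero diagonal, as a step function of $y$ and $y'$ on the unit square, where $n=\lfloor Ny\rfloor$ and $m=\lfloor Ny'\rfloor$. Since $c_i\sim(\pi i)^{-1/2}$ and $c_i\le(i+1)^{-1/2}$, it converges almost everywhere to the semiclassical kernel
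\[
\mathcal K(y,y')=\frac1{\sqrt2\,\pi^2}\int_0^{\min(y,y')}\frac{dz}{\sqrt{z(y-z)(y'-z)}} .
\]
The inequality $m-i+1\ge[(m-n)(n-i+1)]^{1/2}$ gives
\[
V_{nm}\le(m-n)^{-1/4}\sum_{i=0}^n(i+1)^{-1/2}(n-i+1)^{-3/4}\le C\,[(m-n)(n+1)]^{-1/4}.
\]
The step functions are thus dominated by a multiple of $[\,|y-y'|\min(y,y')]^{-1/4}$, which is square integrable. They therefore converge in the mean square.

Averaging over a variable preserves mean-square convergence. Hence the step functions $\sqrt Nx_n$ and $\sqrt Nw_{nm}$ converge in the mean square to
\[
\phi(y)=\int_0^1\mathcal K(y,y')\,dy'-\bar{\mathcal K},\qquad
\mathcal K_c(y,y')=\mathcal K(y,y')-\bar{\mathcal K}-\phi(y)-\phi(y'),
\]
where $\bar{\mathcal K}$ is the mean of $\mathcal K$. This gives the limits \eqref{trap}, as well as convergence of the scaled traces and quadratic forms in Eq.~\eqref{cum}.

Integration over $y'$ yields
\[
\phi(y)+\bar{\mathcal K}=\frac{\sqrt2}{\pi^2}\int_0^1\sqrt{\frac{1-yz}{z(1-z)}}\,dz .
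\]
This function is bounded and strictly decreasing, so $\phi\ne0$. The kernel $\mathcal K$ diverges logarithmically as $y'\to y$, so $\mathcal K_c\ne0$.

Finally, the squares of a mean-square convergent sequence are uniformly integrable. Their integrals over intervals or strips of width $1/N$ therefore tend to zero uniformly. Thus $\max_nx_n^2\to0$ and $N^{-1}\max_n\sum_mw_{nm}^2\to0$. By Eqs.~\eqref{eps} and \eqref{zr}, $\epsilon\to0$ uniformly in $S$.

\end{document}
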